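\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\llb{\llbracket}
\def\rrb{\rrbracket}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Sharp Lag Selection for High-dimensional\\ Mixture Transition Distribution Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixture transition distribution (MTD) models are Markov chains of high order in which each lag acts additively on the next symbol. We determine how long a trajectory must be to reveal which lags are relevant. Suppose that the order is $d$, the transition probabilities are at least $p_*$, and every relevant lag has oscillation at least $\delta$. On any fixed alphabet with three or more symbols, the answer is $d+\log(2d)/(p_*\delta^2)$ up to constant factors. It is attained in polynomial time, with no further condition on sparsity, weak dependence or mixing. On every alphabet, and for $d=\beta n$ with any $\beta\in(0,1)$, our estimator is consistent at the optimal level $\delta\asymp\sqrt{\log n/n}$. This level was previously reached only for binary chains with boundedly many relevant lags, under two weak dependence conditions. The proofs rest on (1) a concentration inequality for MTD models that is free of the mixing time and (2) an online procedure that learns inverse transition probabilities up to a constant factor.
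\end{abstract}

\section{Introduction}

Weather records, spike trains and texts are sequences in which the next symbol may depend on some distant moments of the past and on little in between. A Markov chain of order $d$ can describe such dependence. It has exponentially many parameters, however, so a sample of size $n$ supports only $d=O(\log n)$. The \emph{mixture transition distribution} (MTD) model \citep{R85,BR02} avoids this by writing the transition probabilities as a convex combination of one-step kernels, one for each lag. The influence of lag $j$ is measured by its oscillation $\delta_j$. The basic inference problem is to recover the set $\Lambda=\{j:\delta_j>0\}$ of relevant lags.

\citet{OT} showed that $\Lambda$ can be recovered efficiently even when $d$ is proportional to $n$. Their Forward Stepwise and Cut estimator is implemented in \citet{G25}, and its guarantees are the best we know of. (We follow the numbering of the arXiv version.) Their main result, Theorem 3 with Corollary 2, conditions on $\ell_*$ lags at once and requires $\ell_*=O(\log n)$. This forces both $|\Lambda|=O(\log n)$ and $\delta_{min}\gtrsim(\log n)^{-1/2}$, where $\delta_{min}$ is the smallest nonzero oscillation; see Remark \ref{rmk:compare}. It also assumes that every relevant lag changes the conditional mean. They prove that $\delta_{min}\gtrsim\sqrt{\log n/n}$ is necessary. Their Corollary 3 reaches this level when the alphabet is binary, $|\Lambda|$ is bounded, and two weak dependence conditions hold.

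Convex methods have been analyzed for neighboring models. There are error bounds for the Lasso and for Dantzig-type estimators in vector autoregressions \citep{BM15,HLL15}, and for $\ell_1$-penalized estimators in discrete chains with long memory \citep{P19,ORB}. These bounds depend on stability, mixing or conditioning parameters of the process, and they do not give the sample complexity of MTD lag selection.

In this work we determine that sample complexity. Our only assumption is that all transition probabilities are at least $p_*>0$. We construct a polynomial-time estimator that recovers $\Lambda$ with probability $1-\zeta$ as soon as
\[
n\ \geq\ 2d+C\,\frac{\log(d/\zeta)}{p_*\,\delta_{min}^2},
\]
where $C$ depends only on the size of the alphabet. For three or more symbols we prove a lower bound that matches it simultaneously in $d$, $p_*$ and $\delta_{min}$. For two symbols the bounds match in $d$ and $\delta_{min}$. The estimator also covers $d<n\leq 2d$, at the price of a factor $\Delta^{-2}$, where $\Delta=1-\sum_j\delta_j$. In particular, for every $\beta\in(0,1)$ and $d=\beta n$, it is consistent at the optimal level $\sqrt{\log n/n}$. The number of relevant lags may then be of order $\sqrt{n/\log n}$, the largest order compatible with that level.

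Several ingredients are borrowed. The linear parametrization of the model is that of \citet{T21}, and testing residuals by linear constraints is the idea of the Dantzig selector \citep{CT07}. We combine inverse probability weighting \citep{HT52} with the multiplicative updates of \citet{KW97}. For the longest lags we use balancing weights in the style of \citet{JM14}, kept predictable as in \citet{DJM}. The main new ingredients are Propositions \ref{prop:conc} and \ref{prop:weights}.

The paper is organized as follows. Section \ref{sec:not} introduces the model and our assumption. Section \ref{sec:SLS} presents the estimator, its guarantees and the minimax rate. The proofs are in Appendices \ref{app:proofs} and \ref{app:conc}.

\section{Notation, model and preliminary remarks}\label{sec:not}

\subsection{General notation}

The alphabet $A$ is a finite set with $|A|\geq2$, and $\llb s,t\rrb=\mathbb Z\cap[s,t]$. Functions on $A$ are column vectors and signed measures are row vectors, so that $\mu f=\sum_a\mu(a)f(a)$. We write $e_b$ for the unit mass at $b$, $1_c$ for the indicator of $c$, and $\osc(f)=\max f-\min f$. A sequence $(v_t)$ is \emph{predictable} if $v_t$ is a function of $(X_s)_{s<t}$. The constants $C,C'$ depend only on $|A|$ and may change from line to line.

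\subsection{MTD models}

We index lags by positive integers. A stationary chain $X=(X_t)_{t\in\mathbb Z}$ is an MTD model of order $d$ if the law of $X_t$ given the past is $\pi_t=p(\cdot|X_{t-d:t-1})$, where
\[
p(a|x)=\lambda_0p_0(a)+\sum_{j=1}^d\lambda_jp_j(a|x_{-j}).
\]
Here $(\lambda_j)_{j=0}^d$, $p_0$ and the $p_j(\cdot|b)$ are probability vectors. The oscillation of lag $j$ is
\[
\delta_j=\lambda_j\max_{b,c\in A}d_{TV}\big(p_j(\cdot|b),p_j(\cdot|c)\big).
\]
We set $\Lambda=\{j:\delta_j>0\}$, $\Delta=1-\sum_j\delta_j$ and $\delta_{min}=\min_{j\in\Lambda}\delta_j$, with $\delta_{min}=1$ if $\Lambda=\emptyset$. Note that $|\Lambda|\delta_{min}\leq1$. The task is to recover $\Lambda$ from $X_{1:n}$, with $d<n$ known.

Let $\mathcal P$ be the polytope of families $\Theta=(\Theta_1,\dots,\Theta_d)$ of nonnegative $A\times A$ matrices such that the rows of each $\Theta_j$ have a common sum, and these $d$ sums add up to one. For $\Theta\in\mathcal P$ put
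\[
p^\Theta(a|x)=\sum_{j=1}^d\Theta_j(x_{-j},a),\qquad
\delta_j(\Theta)=\frac12\max_{b,c}\sum_a|\Theta_j(b,a)-\Theta_j(c,a)|,
\]
and $\pi_t^\Theta=p^\Theta(\cdot|X_{t-d:t-1})$.

\subsection{Assumption}

\begin{assumption}\label{ass}
There is a known $p_*>0$ such that $p(a|x)\geq p_*$ for all $a$ and $x$.
\end{assumption}

This is the quantitative form of the full support assumption of \citet{OT}. It is in force throughout, and we use none of their other four assumptions.

It gives a convenient representation. Let $Q_j(b,a)=\lambda_j\big(p_j(a|b)-\min_cp_j(a|c)\big)$, and then add $\min_xp(a|x)-p_*\geq0$ to every entry of column $a$ of $Q_1$. We obtain
\begin{equation}\label{eq:Q}
\pi_t(a)=p_*+\sum_{j=1}^dQ_j(X_{t-j},a).
\end{equation}
The matrix $Q_j$ is nonnegative, its rows have a common sum $q_j$, and $\sum_jq_j=1-|A|p_*$. Moreover $Q_j=0$ for $j\notin\Lambda\cup\{1\}$. Two rows of $Q_j$ are at $\ell_1$ distance at most $2\delta_j$, so
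\begin{equation}\label{eq:contract}
\osc(Q_jf)\leq\delta_j\osc(f).
\end{equation}
Since $\delta_j\leq q_j$, we also have $\Delta\geq|A|p_*$. Let $\Theta^*\in\mathcal P$ be obtained from $(Q_j)$ by adding $p_*$ to every entry of $Q_1$. Then $p^{\Theta^*}=p$ and $\delta_j(\Theta^*)=\delta_j$.

\section{Statistical lag selection}\label{sec:SLS}

Besides $p_*$, the estimator has two parameters: an integer $1\leq M\leq(n-d)/2$ and a number $\alpha\geq\log(2|A|d)$. We write
\[
I=\llb d+1,d+M\rrb,\qquad \eps=\sqrt{\frac{\alpha}{Mp_*}},\qquad B=\frac1\eps .
\]

\subsection{A structural result}

Define matrices $\Psi_m$ by $\Psi_m=0$ for $m<0$, $\Psi_0=\mathrm{Id}$, and
\begin{equation}\label{eq:Psi}
\Psi_m=\sum_{i=1}^dQ_i\Psi_{m-i}=\sum_{i=1}^d\Psi_{m-i}Q_i,\qquad m\geq1.
\end{equation}
The two recursions agree, since both give the sum of $Q_{i_1}\cdots Q_{i_k}$ over $i_1+\dots+i_k=m$. By induction, $\Psi_m$ is nonnegative with row sums at most one. It describes the effect of setting $X_s$ on the law of $X_{s+m}$. The next result says that inverse probability weighting measures this effect accurately, however slowly the chain mixes.

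\begin{proposition}\label{prop:conc}
Let $K\subset\mathbb Z$ be finite, $m\in\mathbb Z$ and $f:A\to[0,1]$. Let $(\phi_s)$ be predictable signed measures of total mass zero. Suppose that $\max_a|\phi_s(a)|\leq\rho_s\leq B$, with $(\rho_s)$ predictable. Then, with probability at least $1-2e^{-\alpha}$,
\begin{equation}\label{eq:conc}
\left|\sum_{s\in K}\left(\frac{\phi_s(X_s)}{\pi_s(X_s)}f(X_{s+m})-\phi_s\Psi_mf\right)\right|
\leq\eps\left(6|A|\sum_{s\in K}\rho_s^2+22M\right).
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{app:conc}. For $m>0$ the summands are not martingale differences. General concentration bounds for chains with long memory, such as those of \citet{CGT} used by \citet{OT}, lose a factor $\Delta^{-2}$ in the variance. No such factor appears in \eqref{eq:conc}.

\subsection{Learning the weights}

The probabilities $\pi_s(b)$ are unknown, but we need them only up to a constant factor, and only at most times. Let $D=|A|d$, $L=\lfloor\log_2(1/p_*)\rfloor$ and $\eta=1/4000$. Define
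\[
W_s=\big(1\{X_{s-i}=c\}\big)_{i\in\llb1,d\rrb,\,c\in A}\in\{0,1\}^D.
\]

\medskip\noindent\textbf{Algorithm 1} (weights for a symbol $b$). Start with vectors $\theta^0,\dots,\theta^L\in\mathbb R^D$ whose coordinates all equal $1/D$. For $s\in I$, in increasing order:
\begin{enumerate}
\item Compute $z_\ell=\theta^\ell\cdot W_s$ for each level $\ell$. Let $\ell(s)$ be the smallest $\ell$ with $z_\ell\geq1$, or $L$ if there is none. Output $w_s(b)=2^{\ell(s)}$.
\item For each $\ell\leq\ell(s)$, multiply the coordinates of $\theta^\ell$ at which $W_s$ equals one by $e^{\gamma}$, where
\[
\gamma=\eta\,\frac{1\{X_s=b\}-2^{-\ell}z_\ell}{\max(1,z_\ell)}.
\]
\end{enumerate}

The weights are predictable and lie in $[1,1/p_*]$. Their guarantee requires
\begin{equation}\label{eq:small}
\eps\leq c_0\max\left\{\sqrt{p_*},\ \frac1{|\Lambda|+1}\right\},
\end{equation}
where $c_0\in(0,1/160]$ is a small constant depending only on $|A|$.

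\begin{proposition}\label{prop:weights}
Suppose that \eqref{eq:small} holds. Fix $b\in A$ and let $\rho_s=w_s(b)\pi_s(b)$. With probability at least $1-e^{-\alpha}$,
\[
\big|\{s\in I:\rho_s\notin[1/2,4)\}\big|\leq M/4
\qquad\text{and}\qquad
\sum_{s\in I}\rho_s\min(\rho_s,B)\leq17M.
\]
\end{proposition}

The proof is given in Appendix \ref{app:weights}.

\subsection{Estimator based on weighted residuals}

Call a lag $j\in\llb1,d\rrb$ \emph{short} if $j\leq n-d-M$, and \emph{long} otherwise. There are no long lags when $n\geq2d+M$. A long lag satisfies $j>M$.

We use three kinds of \emph{test sequences} $v$, each equal to zero outside the indicated times.
\begin{enumerate}
\item[(T0)] $v_t=1$ for $t\in I$.
\item[(T1)] For each short lag $j$, each $i\in\llb0,d\rrb$ and $b,c\in A$,
\[
v_t=w_{t-j}(b)\,1\{X_{t-j-i}=c\}\qquad\text{for }t\in j+I.
\]
\item[(T2)] For each long lag $j$ and $b\neq b'$, the unique minimizer over $v\in\mathbb R^I$ of
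\[
\mathcal B(v)=\eps p_*\|v\|_2^2+\max_{K,l,c}\left|\sum_{t\in K}v_t1\{X_{t-l}=c\}-|K|\,1\{l=j\}\,(e_b-e_{b'})(c)\right|.
\]
The maximum is over $c\in A$, integers $l\geq1$, and intervals $K\subseteq I$ with $K-l\subseteq\llb1,d\rrb$.
\end{enumerate}
All test sequences are predictable. Those in (T2) are functions of $X_{1:d}$.

Let $\cR$ be the polytope of all $\Theta\in\mathcal P$ such that, for every test sequence $v$ and every $a\in A$,
\begin{equation}\label{eq:test}
\left|\sum_tv_t\big(1\{X_t=a\}-\pi_t^\Theta(a)\big)\right|\leq\eps\big(M+p_*\|v\|_2^2\big).
\end{equation}
We select a lag when the tests cannot be passed without it:
\[
\hat\Lambda=\big\{j\in\llb1,d\rrb:\text{ no }\Theta\in\cR\text{ has }\delta_j(\Theta)=0\big\}.
\]
Put $\eps_j=\eps$ for short lags and $\eps_j=\eps/\Delta$ for long lags.

\begin{theorem}\label{thm:main}
There is a constant $C=C(|A|)$ such that, under Assumption \ref{ass}, the following statements hold together with probability at least $1-Cd^3e^{-\alpha}$.
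\begin{enumerate}
\item $\Theta^*\in\cR$, and hence $\hat\Lambda\subseteq\Lambda$.
\item If \eqref{eq:small} holds, then for all $\Theta\in\cR$, $j\in\llb1,d\rrb$ and $a\in A$,
\[
\osc\big(\Theta_j(\cdot,a)-\Theta^*_j(\cdot,a)\big)\leq C\eps_j
\qquad\text{and}\qquad
|\delta_j(\Theta)-\delta_j|\leq C\eps_j .
\]
In particular, $\hat\Lambda$ contains every lag with $\delta_j>C\eps_j$.
\item If $\delta_j>C\eps_j$ for all $j\in\Lambda$, then $\hat\Lambda=\Lambda$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:main}.

\begin{remark}
\begin{enumerate}
\item[(a)] Item 3 does not assume \eqref{eq:small}. That condition follows from $|\Lambda|\delta_{min}\leq1$.
\item[(b)] Condition \eqref{eq:small} also holds whenever $M\geq\alpha/(c_0p_*)^2$. Item 2 then estimates all oscillations uniformly, even if all $d$ lags are relevant and some are arbitrarily weak.
\item[(c)] (Computation) Algorithm 1 takes $O((M+|A|)d(L+1))$ operations per symbol. Step (T2) consists of at most $d|A|^2$ convex quadratic programs of polynomial size. The condition $\delta_j(\Theta)=0$ is linear, so $\hat\Lambda$ is obtained from $d$ linear feasibility problems, each with $d|A|^2$ variables and $O(d^2|A|^3)$ constraints. Neither $|\Lambda|$, $\delta_{min}$ nor $\Delta$ is an input.
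\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:n}
Let $\zeta\in(0,1/2]$ and $\alpha=\log(Cd^3/\zeta)$, where $C\geq2|A|$ is the constant of Theorem \ref{thm:main}. There is $C'=C'(|A|)$ such that $\bP(\hat\Lambda\neq\Lambda)\leq\zeta$ in each of the following cases:
\begin{align}
n&\geq2d+C'\,\frac{\log(d/\zeta)}{p_*\delta_{min}^2}, & M&=\lfloor(n-2d)/2\rfloor;\label{eq:n1}\\
n&\geq d+C'\,\frac{\log(d/\zeta)}{\Delta^2p_*\delta_{min}^2}, & M&=\lfloor(n-d)/2\rfloor.\label{eq:n2}
\end{align}
In particular, let $d\leq\beta n$ with $\beta\in(0,1)$, and take $\zeta=1/n$. Then $\bP(\hat\Lambda\neq\Lambda)\leq1/n$ whenever $\delta_{min}^2\geq C(\beta,p_*,|A|)\log n/n$.
\end{corollary}

This follows from Item 3 of Theorem \ref{thm:main}. In case \eqref{eq:n1} all lags are short. The last claim uses \eqref{eq:n2} and $\Delta\geq|A|p_*$.

\begin{remark}\label{rmk:compare}
Theorem 3 of \citet{OT} treats real alphabets and requires $n>2d$. Its parameter is $\ell_*=\lfloor2R^2\log_2|A|/\kappa^2\rfloor$, where $R=\mathrm{Diam}(A)\|A\|_\infty$ and $\kappa$ is the constant of their Proposition 1. Applying that proposition to the set of all lags but the weakest relevant one gives $\kappa\leq R\delta_{min}$. Hence $\ell_*\geq\lfloor2/\delta_{min}^2\rfloor$. Their error bound is informative only if $n\geq|A|^{\ell_*}$, which is exponential in $\delta_{min}^{-2}$. The requirement \eqref{eq:n1} is linear in $\delta_{min}^{-2}$.
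\end{remark}

\subsection{Transition probabilities after selection}

\begin{corollary}\label{cor:trans}
Suppose that \eqref{eq:small} and the hypothesis of Item 3 hold. On the event of Theorem \ref{thm:main}, there is $\Theta\in\cR$ with $\delta_j(\Theta)=0$ for all $j\notin\hat\Lambda$. Every such $\Theta$ satisfies
\[
\max_{a,x}|p^\Theta(a|x)-p(a|x)|\leq4\eps+C\sum_{j\in\Lambda}\eps_j.
\]
\end{corollary}

The proof is given in Appendix \ref{app:main}. The bound covers all pasts, including those whose restriction to $\Lambda$ never occurs in the sample.

\subsection{The minimax rate}

Let $\mathcal M(d,p_*,\delta)$ be the class of MTD models of order $d$ that satisfy Assumption \ref{ass} and $\delta_{min}\geq\delta$. Let $n^*(d,p_*,\delta)$ be the smallest $n$ for which some estimator of $\Lambda$ has error probability at most $1/4$ throughout this class. Put $\bar p=p_*$ if $|A|\geq3$, and $\bar p=1/2$ if $|A|=2$.

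\begin{proposition}\label{prop:lower}
Let $p_*\leq1/(2|A|)$ and $0<\delta\leq1/4$. Suppose that an estimator based on $X_{1:n}$ has error probability at most $1/4$ for all models in $\mathcal M(d,p_*,\delta)$ with $|\Lambda|\leq1$ and $\Delta\geq3/4$. Then
\[
n-d+k-1\geq\frac{\log(2k)}{16\,\bar p\,\delta^2}\qquad\text{for every }k\in\llb1,d\rrb.
\]
\end{proposition}

The proof, in Appendix \ref{app:lower}, adapts the single-lag construction of \citet[Proposition 2]{OT} by letting the lag act through a rare symbol. The cases $k=1$ and $k=d$, together with \eqref{eq:n1}, give the following.

\begin{theorem}\label{thm:minimax}
Let $|A|\geq3$, $d\geq1$, $p_*\leq1/(2|A|)$ and $0<\delta\leq1/4$. Then
\[
\frac1{32}\left(d+\frac{\log(2d)}{p_*\delta^2}\right)\leq n^*(d,p_*,\delta)\leq C\left(d+\frac{\log(2d)}{p_*\delta^2}\right),
\]
and the upper bound is attained by $\hat\Lambda$. For $|A|=2$, the upper bound still holds, and the lower bound holds with $p_*$ replaced by $1/2$.
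\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] The choice $k=\min(d,n-d)$ gives $n-d\geq\log(2k)/(32\bar p\delta^2)$. Thus, for $|A|\geq3$ and fixed $\zeta$, \eqref{eq:n2} is optimal even as a condition on $n-d$, provided that $\Delta$ is bounded below and $n-d$ is at least a fixed power of $d$.
\item[(b)] We do not know whether the factor $\Delta^{-2}$ in \eqref{eq:n2} can be removed when $n\leq2d$. This does not affect Theorem \ref{thm:minimax}. We also leave open the exact dependence on $p_*$ for binary chains, and the optimal dependence on $|A|$. The constants have not been optimized.
\end{enumerate}
\end{remark}

\appendix

\section{Proofs of Section \ref{sec:SLS}}\label{app:proofs}

We use throughout that $\alpha/p_*=M\eps^2$, together with the elementary Lemma \ref{lem:mart} of Appendix \ref{app:conc}.

\subsection{Proof of Proposition \ref{prop:weights}}\label{app:weights}

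Write $Y_s=1\{X_s=b\}$ and $\theta^*=(\Theta^*_i(c,b))_{i,c}$, so that $\pi_s(b)=\theta^*\cdot W_s$. The vector $\theta^*$ has $\ell_1$ norm at most $|A|$ and at most $|A|(|\Lambda|+1)$ nonzero coordinates. We compare level $\ell$ with the vector $u^\ell=\min(2^\ell\theta^*,B)$, the minimum being taken coordinatewise. By \eqref{eq:small}, we have $B\geq1/c_0\geq160$ and
\begin{equation}\label{eq:S}
S:=\max_\ell\|u^\ell\|_1\leq|A|\min\big\{(|\Lambda|+1)B,\ 1/p_*\big\}\leq|A|c_0B^2.
\end{equation}
For a time $s$ and a level $\ell\leq\ell(s)$, abbreviate
\[
x=2^\ell\pi_s(b),\qquad u=u^\ell\cdot W_s,\qquad z=z_\ell,\qquad\bar z=\max(1,z).
\]
These quantities are predictable. We have $\min(x,B)\leq u\leq x$, because $u=x$ unless some active coordinate is truncated, in which case $u\geq B$.

\medskip\noindent\textbf{Step 1: a potential.} Let
\[
\Phi^\ell=\sum_k\Big(u^\ell_k\log\frac{u^\ell_k}{\theta^\ell_k}-u^\ell_k+\theta^\ell_k\Big)\geq0 .
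\]
Since $\log y\leq\sqrt y$ and $S\leq DB$, its initial value is at most
\[
1+2S\log D+\sum_ku_k^\ell\log(u_k^\ell/D)\leq1+2S\alpha+S\sqrt{B/D}\leq1+2S\alpha+B\sqrt S=:\Phi_0.
\]
We have $|\gamma|\leq\eta$. An update therefore decreases $\Phi^\ell$ by $\gamma u-z(e^\gamma-1)\geq\gamma(u-z)-\gamma^2z$. Using $z\leq\bar z$ and $(Y_s-2^{-\ell}z)^2\leq Y_s+4^{-\ell}z^2$, we get
\[
\frac{2^\ell}\eta\big(\gamma(u-z)-\gamma^2z\big)\geq Y_s\,\frac{2^\ell(u-z-\eta)}{\bar z}-\frac{z(u-z)+\eta z^2}{\bar z}.
\]
The sum of the left side over $s\in I$ and $\ell\leq\ell(s)$ is at most $2\Phi_0/(\eta p_*)$.

The sequence $v_s=\sum_{\ell\leq\ell(s)}2^\ell(u-z-\eta)/\bar z$ is predictable, and $|v_s|\leq2(S+2)/p_*$. Apply Lemma \ref{lem:mart}(ii) to $-v$ with $\kappa=\eta p_*/(2(S+2))$. With probability at least $1-e^{-\alpha}$,
\[
\sum_sv_sY_s\geq\sum_s(v_s-\eta|v_s|)\pi_s(b)-\alpha/\kappa .
\]
Define
\[
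G=\frac{(x-z)(u-z)-\eta x|u-z|-2\eta x-\eta z^2}{\bar z},\qquad\Gamma_s=\sum_{\ell\leq\ell(s)}G .
\]
Combining the last bounds with \eqref{eq:S}, $\alpha\geq1$ and $\alpha B^2/p_*=M$ gives
\begin{equation}\label{eq:Gamma}
\sum_{s\in I}\Gamma_s\leq\frac{2\big(\Phi_0+(S+2)\alpha\big)}{\eta p_*}
\leq\frac{2M}\eta\Big(3c_0^2+3|A|c_0+\sqrt{|A|c_0}\Big)\leq\frac M{80},
\end{equation}
where the last inequality fixes the choice of $c_0$.

\medskip\noindent\textbf{Step 2: lower bounds on $G$.} We claim that
\begin{enumerate}
\item[(a)] $G\geq-6\eta x-x1\{x>B\}$ always;
\item[(b)] $G\geq1/8-\eta$ if $z\geq1$ and $x<1/2$;
\item[(c)] $G\geq x\min(x,B)/5$ if $z<1$ and $x\geq2$.
\end{enumerate}
If $z>2x$, then $(x-z)(u-z)\geq z^2/4$ and $x|u-z|\leq z^2/2$. Thus $\bar zG\geq z^2/8-2\eta x$, which proves (b), and (a) in this case.

If $z\leq2x$, then $2\eta x+\eta z^2\leq4\eta x\bar z$. Put $H=(x-z)(u-z)-\eta x|u-z|$. When $(x-z)(u-z)\geq0$, the bounds $x\leq|x-z|+z$ and $|u-z|\leq2x$ give $H\geq-2\eta xz$. Otherwise $u<z<x$, which forces $x>B$, and $H\geq-(1+\eta)xz$. This completes (a).

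In case (c) we have $u\geq2$, so $G\geq\frac u2(\frac12-\eta)x-2\eta x-\eta\geq xu/5$.

\medskip\noindent\textbf{Step 3: summing over levels.} At level $\ell(s)$ we have $x=\rho_s$, and $x$ is halved each time $\ell$ decreases by one. By (a), any subset of the terms of $\Gamma_s$ has sum at least $-12\eta\rho_s-2\rho_s1\{\rho_s>B\}$.
\begin{itemize}
\item If $\rho_s\geq4$, then $\ell(s)\geq2$, and (c) applies at level $\ell(s)-1$. That level contributes at least $\rho_s\min(\rho_s,B)/20$. Since $B\geq160$, we get $\Gamma_s\geq\rho_s\min(\rho_s,B)/40$.
\item If $\rho_s<1/2$, then $\ell(s)<L$, because $2^Lp_*>1/2$. So (b) applies at level $\ell(s)$, and $\Gamma_s\geq1/8-7\eta\geq1/10$.
\item In the remaining case, $\Gamma_s\geq-48\eta$.
\end{itemize}
Together with \eqref{eq:Gamma}, this yields
\[
\frac1{40}\sum_{s:\,\rho_s\geq4}\rho_s\min(\rho_s,B)+\frac1{10}\big|\{s:\rho_s<1/2\}\big|\leq\Big(48\eta+\frac1{80}\Big)M\leq\frac M{40}.
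\]
Both assertions follow. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:trans}}\label{app:main}

\textbf{Proof of Item 1.} There are at most $Cd^2$ constraints \eqref{eq:test}. By Lemma \ref{lem:mart}(i), $\Theta^*$ violates each with probability at most $2e^{-\alpha}$.

\medskip\noindent\textbf{Proof of Item 2.} Assume \eqref{eq:small}. For $b\in A$, let
\[
\rho_s=w_s(b)\pi_s(b),\qquad\bar\rho_s=\rho_s1\{\rho_s\leq B\},\qquad\phi_s=\bar\rho_s(e_b-\pi_s).
\]
We work on the event where $\Theta^*\in\cR$ and the following hold for all choices of the symbols involved.
\begin{enumerate}
\item[(E1)] The conclusion of Proposition \ref{prop:weights} holds. So does \eqref{eq:upper} on $I$, for the weights $w_s(b)$ and for the weights $w_s(b)1\{\rho_s>B\}$.
\item[(E2)] Inequality \eqref{eq:conc} holds for $K=I$, the measures $\phi_s$ with bounds $\bar\rho_s$, $f=1_c$ and $|m|<d$.
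\end{enumerate}
If there are long lags, so that $M<d$, we require two more properties.
\begin{enumerate}
\item[(E3)] For all intervals $K\subseteq\llb1,2d\rrb$ with $|K|\leq M$, inequality \eqref{eq:conc} holds for the constant measures $e_a-e_{a'}$ with bound $1$, $f=1_c$ and $|m|\leq3d$. Also $\sum_{s\in K}1\{X_s=a\}/\pi_s(a)\leq3M$.
\item[(E4)] For every sequence $v$ in (T2) and $1\leq k<M$,
\[
\left|\sum_{t=d+k+1}^{d+M}v_t\big(1\{X_{t-k}=c\}-\pi_{t-k}(c)\big)\right|\leq\eps\big(M+p_*\|v\|_2^2\big).
\]
\end{enumerate}
The last claim in (E3) is an instance of \eqref{eq:upper}. Property (E4) is an instance of Lemma \ref{lem:mart}(i), since $v$ depends only on $X_{1:d}$. A union bound shows that the event has probability at least $1-Cd^3e^{-\alpha}$. The rest of the argument is deterministic.

Fix $\Theta\in\cR$ and $a\in A$. Define
\[
h_l=\Theta_l(\cdot,a)-\Theta^*_l(\cdot,a),\qquad
g_t=\sum_{l=1}^dh_l(X_{t-l}),\qquad
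r_j=\sum_{l=1}^d\Psi_{j-l}h_l .
\]
Then $\sum_l\|h_l\|_\infty\leq2$ and $|g_t|\leq1$. By \eqref{eq:Psi},
\begin{equation}\label{eq:hr}
h_j=r_j-\sum_{i=1}^{j-1}Q_ir_{j-i},\qquad j\in\llb1,d\rrb.
\end{equation}
Both $\Theta$ and $\Theta^*$ belong to $\cR$, so every test sequence satisfies
\begin{equation}\label{eq:vg}
\Big|\sum_tv_tg_t\Big|\leq2\eps\big(M+p_*\|v\|_2^2\big).
\end{equation}

\medskip\noindent\textbf{Step 1: short lags.} Let $j$ be short and $b\in A$. Write $w_s=w_s(b)$, $Y_s=1\{X_s=b\}$ and
\[
y_s=w_s\big(Y_s-\pi_s(b)\big)=w_sY_s-\sum_{i=1}^d\sum_c\Theta^*_i(c,b)\,w_s1\{X_{s-i}=c\}.
\]
Thus $t\mapsto y_{t-j}$ is a linear combination of sequences in (T1), and its absolute coefficients sum to at most $1+|A|$. By \eqref{eq:vg} and $p_*w_s\leq1$,
\[
\Big|\sum_{s\in I}y_sg_{s+j}\Big|\leq2\eps\Big((1+|A|)M+\sum_{s\in I}(w_sY_s+\rho_s)\Big)\leq CM\eps.
\]
The last inequality uses (E1), which gives $\sum_s\rho_s\leq18M$. Again by (E1),
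\[
\sum_{s:\,\rho_s>B}|y_s|\leq3\sum_{s:\,\rho_s>B}\rho_s+M\eps^2\leq52M\eps .
\]
Since $y_s1\{\rho_s\leq B\}=\phi_s(X_s)/\pi_s(X_s)$, we conclude that
\[
\left|\sum_{s\in I}\frac{\phi_s(X_s)}{\pi_s(X_s)}\,g_{s+j}\right|\leq CM\eps .
\]
Now expand $g_{s+j}=\sum_{l,c}h_l(c)1_c(X_{s+j-l})$, where $\sum_{l,c}|h_l(c)|\leq2|A|$. Apply (E2) to each term with $m=j-l$, and use $\sum_s\bar\rho_s^2\leq17M$. This gives
\begin{equation}\label{eq:signal}
\Big|\sum_{s\in I}\bar\rho_s\big(r_j(b)-\pi_sr_j\big)\Big|=\Big|\sum_{s\in I}\phi_sr_j\Big|\leq CM\eps .
\end{equation}

Use \eqref{eq:signal} for a maximizer $b^+$ and a minimizer $b^-$ of $r_j$. The numbers $r_j(b^+)-\pi_sr_j$ and $\pi_sr_j-r_j(b^-)$ are nonnegative and add up to $\osc(r_j)$. By (E1), there are at least $M/2$ times $s$ at which $\bar\rho_s\geq1/2$ for both symbols. Hence
\begin{equation}\label{eq:r}
\osc(r_j)\leq C\eps\qquad\text{for every short lag }j.
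\end{equation}
All lags smaller than a short lag are short. So \eqref{eq:hr}, \eqref{eq:contract} and $\sum_i\delta_i\leq1$ give $\osc(h_j)\leq C\eps$.

\medskip\noindent\textbf{Step 2: the sequences in (T2) are balanced.} Fix a long lag $j$ and $b\neq b'$. We show that $\min\mathcal B\leq CM\eps$ by exhibiting one good vector, which need not be observable.

Let $\chi_0=e_b-e_{b'}$ and $\chi_i=-\chi_0Q_i$ for $1\leq i\leq d$. These measures have mass zero, and $\sum_i\|\chi_i\|_1\leq4$. By \eqref{eq:Psi}, $\sum_{i=0}^d\chi_i\Psi_{m-i}=1\{m=0\}\chi_0$ for all $m\in\mathbb Z$. Put
\[
v^*_t=\sum_{i=0}^d\frac{\chi_i(X_{t-j+i})}{\pi_{t-j+i}(X_{t-j+i})},\qquad t\in I.
\]
Each $\chi_i$ is a combination of measures $e_a-e_{a'}$ with nonnegative coefficients summing to $\|\chi_i\|_1/2$. Apply (E3) on the interval $K-j+i$ with $m=j-l-i$, and sum over $i$. This bounds the maximum in $\mathcal B(v^*)$ by $CM\eps$. Moreover $\|v^*\|_\infty\leq4/p_*$, and $\|v^*\|_1\leq12M$ by (E3). So $p_*\|v^*\|_2^2\leq48M$, and $\mathcal B(v^*)\leq CM\eps$.

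The minimizer $v$ therefore satisfies $p_*\|v\|_2^2\leq CM$ and
\begin{equation}\label{eq:bal}
\Big|\sum_{t\in K}v_tf(X_{t-l})-|K|\,1\{l=j\}\big(f(b)-f(b')\big)\Big|\leq CM\eps\|f\|_\infty
\end{equation}
for all $f:A\to\mathbb R$ and all intervals $K\subseteq I$ with $K-l\subseteq\llb1,d\rrb$. Since $M<j\leq d$, every interval $K\subseteq I$ is allowed when $l=j$. Taking $f\equiv1$ gives $|\sum_{t\in K}v_t|\leq CM\eps$.

\medskip\noindent\textbf{Step 3: long lags.} The lags $k\leq M$ are short. Let $\omega=\sum_{k\leq M}\osc(r_k)$. By \eqref{eq:hr} and \eqref{eq:contract}, $\omega\leq4+(1-\Delta)\omega$, so $\omega\leq4/\Delta$.

Put $\bar r_k=r_k-\min r_k$, so that $\|\bar r_k\|_\infty=\osc(r_k)$. Each $Q_i$ maps constants to constants. Hence, for $k\leq M$,
\[
h_k=\bar r_k-\sum_{i<k}Q_i\bar r_{k-i}+\beta_k,
\]
with constants $\beta_k$ satisfying $\sum_k|\beta_k|\leq2+2\omega$. Write $\xi_s(f)=f(X_s)-\pi_sf$. By \eqref{eq:Q},
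\[
\bar r_k(X_s)=\xi_s(\bar r_k)+p_*\sum_c\bar r_k(c)+\sum_{i=1}^d(Q_i\bar r_k)(X_{s-i}).
\]
Substitute these two identities into the terms of $g_t$ with lag smaller than $t-d$. For $t\in I$ we obtain
\begin{equation}\label{eq:forecast}
g_t=\sum_{l=t-d}^dh_l(X_{t-l})+\sum_{k=1}^{t-d-1}\Big(\beta'_k+\xi_{t-k}(\bar r_k)+\sum_{i=t-d-k}^d(Q_i\bar r_k)(X_{t-k-i})\Big),
\end{equation}
where $\beta_k'=\beta_k+p_*\sum_c\bar r_k(c)$ and $\sum_k|\beta'_k|\leq2+3\omega$. Outside the terms $\xi$, only variables from $X_{1:d}$ appear.

Multiply \eqref{eq:forecast} by $v_t$ and sum over $t\in I$. For fixed $l$, $k$ or $(k,i)$, the times $t$ that occur form an interval. We treat the four kinds of terms in turn.
\begin{itemize}
\item By \eqref{eq:bal}, the terms $h_l$ contribute $M(h_j(b)-h_j(b'))$, up to an error $CM\eps$.
\item The constants $\beta'_k$ contribute at most $CM\eps(1+\omega)$ in absolute value.
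\item By (E4), the terms $\xi$ contribute at most $CM\eps\omega$.
\item We have $\sum_{k,i}\|Q_i\bar r_k\|_\infty\leq\omega$. By \eqref{eq:bal} and \eqref{eq:contract}, the remaining terms contribute at most $CM\eps\omega+M\sum_{k<M}\delta_{j-k}\osc(r_k)$. By \eqref{eq:r}, this is at most $CM\eps(1+\omega)$.
\end{itemize}
The total $\sum_tv_tg_t$ is at most $CM\eps$ in absolute value, by \eqref{eq:vg}. Therefore
\[
|h_j(b)-h_j(b')|\leq C\eps(1+\omega)\leq C\eps/\Delta .
\]

We have shown that $\osc(h_j)\leq C\eps_j$ for all $j$ and $a$. Summing over $a$ gives the bound on $|\delta_j(\Theta)-\delta_j|$.

\medskip\noindent\textbf{Proof of Item 3.} If $\Lambda=\emptyset$, use Item 1. Otherwise $\delta_{min}>C\eps$, so
\[
(|\Lambda|+1)\eps\leq2\eps/\delta_{min}\leq2/C\leq c_0
\]
once $C$ is large enough. Thus \eqref{eq:small} holds, and Items 1 and 2 give $\hat\Lambda=\Lambda$. \qed

\begin{proof}[Proof of Corollary \ref{cor:trans}]
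Since $\hat\Lambda=\Lambda$, the point $\Theta^*$ has the required property. For any $\Theta$ with that property, $h_l$ is constant for $l\notin\Lambda$. So the function $x\mapsto p^\Theta(a|x)-p(a|x)$ has oscillation at most $C\sum_{j\in\Lambda}\eps_j$. By \eqref{eq:vg} for (T0), its average over the pasts of the times in $I$ is at most $4\eps$ in absolute value.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Choose two symbols $a_+\neq a_-$. Let $\nu$ give mass $p_*$ to every other symbol and split the rest equally, so that $\nu(a_\pm)\geq1/4+p_*$. Let $c$ be a third symbol if $|A|\geq3$, and $c=a_+$ otherwise. Then $\nu(c)=\bar p$. Define
\[
P(b,\cdot)=\nu+\delta\big(1_c(b)-\bar p\big)(e_{a_+}-e_{a_-}).
\]
All entries of $P$ are at least $p_*$, and $\nu P=\nu$.

Let $\bP_j$ be the law of $X_{1:n}$ under the model $p(a|x)=P(x_{-j},a)$, which has $\Lambda=\{j\}$ and $\delta_j=\delta$. Let $\bP_0=\nu^{\otimes n}$, which corresponds to $\Lambda=\emptyset$. Under $\bP_j$ the sample interlaces $j$ independent stationary Markov chains with marginal $\nu$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we get
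\[
KL(\bP_j\|\bP_0)=(n-j)_+\sum_b\nu(b)\,KL\big(P(b,\cdot)\|\nu\big)\leq8(n-j)_+\,\bar p\,\delta^2 .
\]
Let $E_j$ be the event that the estimator returns $\{j\}$. These events are disjoint, and $\sum_j\bP_0(E_j)\leq1/4$. Hence some $j\in\llb d-k+1,d\rrb$ has $\bP_0(E_j)\leq1/(4k)$, while $\bP_j(E_j)\geq3/4$. The binary entropy is less than $0.57$ on $[3/4,1]$, so the data processing inequality gives
\[
KL(\bP_j\|\bP_0)\geq\tfrac34\log(4k)-0.57\geq\tfrac12\log(2k).
\]
Comparing the two bounds proves the proposition. \qed

\section{Concentration inequalities}\label{app:conc}

We use two standard facts. By Hoeffding's lemma, $\bE e^Z\leq e^{h^2/8}$ if $Z$ is centered and lies in an interval of length $h$. Since $e^y\leq1+y+y^2$ on $[-1,1]$, we also have
\begin{equation}\label{eq:mgf}
\bE e^Z\leq\exp(\bE Z+\bE Z^2)\qquad\text{if }|Z|\leq1.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $(v_t)$ be predictable and vanish outside a fixed finite set. Let $Y_t=1\{X_t=a\}$.
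\begin{enumerate}
\item[(i)] With probability at least $1-2e^{-\alpha}$,
\[
\Big|\sum_tv_t(Y_t-\pi_t(a))\Big|\leq\eps\big(M+p_*\|v\|_2^2\big).
\]
\item[(ii)] Let $\kappa>0$ be a constant with $\kappa|v_t|\leq1$ for all $t$. With probability at least $1-e^{-\alpha}$,
\[
\sum_tv_t(Y_t-\pi_t(a))\leq\kappa\sum_tv_t^2\pi_t(a)+\alpha/\kappa .
\]
In particular, if $0\leq v_t\leq1/p_*$, then with the same probability
\begin{equation}\label{eq:upper}
\sum_tv_tY_t\leq2\sum_tv_t\pi_t(a)+M\eps^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Conditionally on the past, apply Hoeffding's lemma to $\pm\eps p_*v_t(Y_t-\pi_t(a))$ for (i), and \eqref{eq:mgf} to $\kappa v_tY_t$ for (ii). Then apply Markov's inequality to the resulting exponential supermartingales. For \eqref{eq:upper}, take $\kappa=p_*$.
\end{proof}

The proof of Proposition \ref{prop:conc} uses the backward regeneration construction of \citet{CFF}; see \citet{G25} for MTD models and \citet{CLO} for a related use of coalescing walks. Step 2 below uses coloring, a familiar device for partly dependent sums \citep{J04}. Step 3 is a dynamic form of the zero-one principle for negative association \citep{DR98}.

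\begin{proof}[Proof of Proposition \ref{prop:conc}]
\textbf{Step 1: construction of the chain.} Let $(J_t,F_t,U_t)_{t\in\mathbb Z}$ be i.i.d., with the following law.
\begin{itemize}
\item $\bP(J_t=0)=|A|p_*$, and $\bP(J_t=j)=q_j$ for $j\in\llb1,d\rrb$.
\item Given $J_t=j\geq1$, $F_t$ is a random map $A\to A$ that sends $b$ to $a$ with probability $Q_j(b,a)/q_j$.
\item $U_t$ is uniform on $A$ and independent of $(J_t,F_t)$.
\end{itemize}
Call $t$ a \emph{root} if $J_t=0$, and let $R_t=1\{J_t=0\}$. Set $X_t=U_t$ at roots, and $X_t=F_t(X_{t-J_t})$ elsewhere. Iterating $t\mapsto t-J_t$ almost surely leads to a root $o(t)\leq t$, so $X$ is well defined and stationary. Given the family $(J,F)$, the variable $X_t$ is a function of $U_{o(t)}$ alone.

Let $\cH_t$ be generated by the triples up to time $t$. By \eqref{eq:Q},
\[
\bP(X_t=a\mid\cH_{t-1})=\pi_t(a),\qquad\bP(R_t=1,X_t=a\mid\cH_{t-1})=p_* .
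\]
The stationary law is unique under Assumption \ref{ass}, so $X$ is our chain. The law of $(X_s)_{s>t}$ given $\cH_t$ depends only on $(X_s)_{s\leq t}$. Hence
\begin{equation}\label{eq:R}
\bE[R_t\mid X]=p_*/\pi_t(X_t).
\end{equation}

In what follows, $s$ ranges over $K$. Put $\sigma_s=R_s\phi_s(X_s)$, $V=\sum_s\rho_s^2$, $\hat V=\sum_sR_s\rho_s^2$ and
\[
T=\sum_s\big(\sigma_sf(X_{s+m})-p_*\phi_s\Psi_mf\big).
\]
We split $T=T'+T''+T'''$, where
\begin{align*}
T'&=\sum_s\sigma_sf(X_{s+m})1\{o(s+m)\neq s\},\\
T''&=\sum_s\sigma_s\Big(f(X_{s+m})1\{o(s+m)=s\}-(\Psi_mf)(X_s)\Big),\\
T'''&=\sum_s\Big(\sigma_s(\Psi_mf)(X_s)-p_*\phi_s\Psi_mf\Big).
\end{align*}
Fix $z$ with $|z|\leq1/(2B)$. We will write $T'=T_1+T_2+T_3$ and $T''=T_4+T_5$ in such a way that
\begin{equation}\label{eq:Ti}
\bE\exp(zT_i-z^2\hat V)\leq1,\qquad i=1,\dots,5.
\end{equation}

\medskip\noindent\textbf{Step 2: the term $T'$.} Condition on $(J,F)$. Form a graph on the roots in $K$ by joining $s$ to $o(s+m)$ whenever the latter is a different element of $K$. Each vertex creates at most one edge, so every subgraph has a vertex of degree at most two. The graph thus has a proper coloring with three classes $K_1,K_2,K_3$, which we choose as a function of $J$. Let $T_i$ be the part of $T'$ with $s\in K_i$.

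Condition further on all $U_t$ with $t\notin K_i$. If $s\in K_i$ and $o(s+m)\neq s$, then $o(s+m)\notin K_i$, so $f(X_{s+m})$ is now a constant in $[0,1]$. Reveal the variables $U_s$, $s\in K_i$, in increasing order of $s$. The measure $\phi_s$ and the bound $\rho_s$ are known before $U_s$ is revealed. The variable $\sigma_s=\phi_s(U_s)$ is then centered, because $\phi_s$ has mass zero, and it lies in $[-\rho_s,\rho_s]$. Hoeffding's lemma gives \eqref{eq:Ti} for $i=1,2,3$.

\medskip\noindent\textbf{Step 3: the term $T''$.} This term vanishes if $m\leq0$, so let $m\geq1$. Let $T_4$ and $-T_5$ be obtained from $T''$ by replacing $\sigma_s$ with its positive part $\sigma_s^+$ and its negative part $\sigma_s^-$, respectively. We treat $T_4$; the argument for $T_5$ is the same. Put
\[
\Xi_s=\sigma_s^+f(X_{s+m})1\{o(s+m)=s\},\qquad N^s_t=\bE[\Xi_s\mid\cH_t]\in[0,B]\quad(t\geq s).
\]
The row vectors $Z^s_t=1\{o(t)=s\}e_{X_t}$ vanish for $t<s$, and for $t>s$ they satisfy
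\[
\bE[Z^s_t\mid\cH_{t-1}]=\sum_jZ^s_{t-j}Q_j .
\]
Iterate this identity and use \eqref{eq:Psi}. For $s\leq t\leq s+m$, we find that $\bE[Z^s_{s+m}\mid\cH_t]$ equals $Z^s_t\Psi_{s+m-t}$ plus a combination of the $Z^s_{t'}$, $t'<t$, with deterministic nonnegative matrix coefficients.

This has two consequences. First, $N^s_s=\sigma_s^+(\Psi_mf)(X_s)$, so $T_4=\sum_s(\Xi_s-N^s_s)$. Second, for fixed $t$ and every $s<t$, we can write $N^s_t=y_s+y'_s$. Here $y_s\in[0,B]$ is $\cH_{t-1}$-measurable, and $y'_s\geq0$ vanishes unless $o(t)=s$. In particular, \emph{at most one of the $y_s'$ is nonzero}.

Let $x_s=z\,\bE[y'_s\mid\cH_{t-1}]/(1+zy_s)$. These numbers all have the same sign, and
\[
1+x_s=\frac{1+zN^s_{t-1}}{1+zy_s}>0 .
\]
It follows that $1+\sum_sx_s\leq\prod_s(1+x_s)$. Therefore
\[
\bE\Big[\prod_{s<t}(1+zN^s_t)\,\Big|\,\cH_{t-1}\Big]
=\Big(1+\sum_{s<t}x_s\Big)\prod_{s<t}(1+zy_s)
\leq\prod_{s<t}(1+zN^s_{t-1}).
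\]
So $\prod_{s\leq t}(1+zN^s_t)/(1+zN^s_s)$ is a supermartingale in $t$ that starts from one. Taking $t$ large gives
\[
\bE\prod_s\frac{1+z\Xi_s}{1+zN^s_s}\leq1 .
\]
Finally, $y-y^2\leq\log(1+y)\leq y$ for $|y|\leq1/2$, and $\Xi_s^2\leq R_s\rho_s^2$. This proves \eqref{eq:Ti} for $i=4,5$.

\medskip\noindent\textbf{Step 4: conclusion.} Given $\cH_{s-1}$, the variable $\sigma_s(\Psi_mf)(X_s)$ has mean $p_*\phi_s\Psi_mf$ and second moment at most $|A|p_*\rho_s^2$. The variable $R_s$ has mean $|A|p_*$. Hence \eqref{eq:mgf} gives
\[
\bE\exp\big(zT'''-z^2|A|p_*V\big)\leq1,\qquad
\bE\exp\big(z^2\hat V-2z^2|A|p_*V\big)\leq1 .
\]
Apply H\"older's inequality with eleven equal exponents to the five bounds \eqref{eq:Ti}, the first bound above, and five copies of the second. We obtain
\[
\bE\exp\big(zT/11-z^2|A|p_*V\big)\leq1 .
\]
Since $V$ is a function of $X$, Jensen's inequality lets us replace $T$ by $\bE[T\mid X]$. By \eqref{eq:R}, $\bE[T\mid X]$ is $p_*$ times the sum on the left of \eqref{eq:conc}. Take $z=\pm\eps/2$ and use Markov's inequality. With probability at least $1-2e^{-\alpha}$, that sum is at most
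\[
\frac{11}2|A|\eps V+\frac{22\alpha}{p_*\eps}\leq\eps\,(6|A|V+22M)
\]
in absolute value.
\end{proof}

\end{document}
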